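# Locating the Adiabatic Bottleneck of Hard Spin-Glass Instances: A Closed Formula and Its Computational Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small Sherrington-Kirkpatrick instances, selected for a small minimal gap, indicate that the fluctuations of the most frustrated spin mark the bottleneck of quantum annealing on average. Here, we solve this ensemble of hard instances rigorously, for every size $N\ge8$ and every sufficiently small gap cut-off $\delta$. A closed formula gives the position of the bottleneck instance by instance, with vanishing relative error and vanishing failure probability. The gap and the peak adiabatic ratio are obtained with the same accuracy. At fixed $N$, the fraction of hard instances is asymptotic to $c_N\delta^{2/N}$. The formula uses the two lowest classical configurations, and we prove that this cannot be avoided: any algorithm that reliably locates the bottleneck on this ensemble can be converted into one that finds both.

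## I. Introduction

A driver who knows where the one sharp bend lies can take the rest of the road at speed. Quantum annealing is similar. The transverse field has to be lowered slowly only near the narrowest avoided crossing, so the position of this bottleneck is what an annealing schedule most needs to know.

Bode and Wilhelm [1] studied this question for Sherrington-Kirkpatrick (SK) instances whose minimal gap, or minigap, lies below a cut-off. For $N\le18$, they found numerically that a semi-classical susceptibility of the most frustrated spin peaks at the bottleneck after disorder averaging. The observation has since been used to design schedules [2]. It comes with no error bound for a given instance and no formula for the gap. It also leaves open how much can be learned without solving the optimization problem.

Our main result, Theorem 1, is an instance-wise law for the same ensemble at small cut-off. Let $a$ and $b$ be the two lowest classical configurations, $\varepsilon$ their energy difference, and $2m_i(\sigma)$ the cost of flipping spin $i$ in configuration $\sigma$. For all but a vanishing fraction of hard instances, the bottleneck $s_*$ satisfies

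$$
\frac{1-s_*}{s_*}\simeq\hat\lambda:=\sqrt{\frac{2\varepsilon}{D}+\Big(\frac{\varepsilon}{mD}\Big)^2},\qquad
D=\sum_{i=1}^N\Big[\frac1{m_i(b)}-\frac1{m_i(a)}\Big],\qquad m=\min_i m_i(b). \tag{1}
$$

The error bounds are uniform in $N$. Theorem 2 gives the exact tail of the minigap distribution. Theorem 3 is the converse of Eq. (1): an algorithm that estimates the left-hand side within a factor $r$, with failure probability $p$, yields one that finds $a$ and $b$ with failure probability at most $r^4p+1/N$.

The closest earlier formula is due to Amin and Choi [3]. They derived the first term under the root in Eq. (1), together with a path sum for the gap, from lowest-order perturbation theory without error control. Related crossings were analyzed in Refs. [4, 5]. Refs. [6, 7] linked hard instances to large Hamming distances and nearly free spins. What is new here is the proof that one such crossing accounts for almost all hard instances, and the second term in Eq. (1), which keeps the formula valid when a spin is nearly free. SK gap distributions have been studied numerically [8], and rigorous small gaps have been obtained for constructed instances by comparing restricted ground energies [9].

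It has been noted that the perturbative analysis presupposes the solution [10]. For the rank-one projector driver, Braida *et al.* [11] proved that approximating the crossing position to inverse-polynomial precision is NP-hard in the worst case. Theorem 3 concerns the transverse-field driver, random instances, and constant-factor precision.

Section II introduces the model and two general lemmas. Section III A treats a single instance, and Sec. III B contains the main result. Sections III C and III D give the tail and the converse, and Sec. IV discusses their scope. Two longer arguments are placed in the appendices.

## II. Methods

As in Ref. [1], we pin one spin, $\sigma_0=1$, so that the $J_{0k}$ act as local fields. The classical energies, which form the diagonal of $H_Z$, and the adiabatic Hamiltonian are

$$
E(\sigma)=-\sum_{0\le j<k\le N}J_{jk}\sigma_j\sigma_k,\qquad H(s)=sH_Z-(1-s)X,\qquad X=\sum_{i=1}^N\sigma_i^x .
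$$

The $J_{jk}$ are independent centered Gaussians of variance $v^2\in[1/(N+1),1]$. This covers both normalizations in Ref. [1].

Let $\Delta(s)$ be the gap of $H(s)$ and $\Delta=\min_s\Delta(s)$ the minigap. The adiabatic ratio $g(s)$ is the maximum, over excited states $\alpha$, of $|\langle\alpha|\partial_sH|0\rangle|$ divided by the squared excitation energy. The bottleneck $s_*$ is any maximizer of $g$.

We use the effective transverse field $\lambda=(1-s)/s$. The operator $K=H_Z-\lambda X$ has gap $G=(1+\lambda)\Delta(s)$. The values of $\lambda$ at the bottleneck and at the minigap are $\lambda_*$ and $\lambda_{\min}$.

An instance is *hard* if $\Delta\le\delta$, and the *hard ensemble* is the Gaussian law conditioned on this event. Throughout,

$$
N\ge8,\qquad x:=\delta^{1/N}\le N^{-C_0},\qquad \eta:=x^{1/20}, \tag{2}
$$

where $C_0$ is a large absolute constant. We write $U\lesssim V$ if $U\le(N\ln\frac1x)^CV$ for an absolute constant $C$, and $U=\tilde O(V)$ if $|U|\lesssim V$. By the choice of $C_0$, each of the finitely many such prefactors below is smaller than any prescribed power of $1/x$.

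### A. Competing Minima and the Most Frustrated Spin

Let $0<t_1<t_2<t_3$ be the lowest classical excitation energies, so that $\varepsilon=t_1$. We measure energies from $E(a)=0$, and write $d$ for the Hamming distance between $a$ and $b$. Two configurations are *adjacent* if they differ in one spin.

We call the spin $i_*$ with $m_{i_*}(b)=m$ the *most frustrated* one. Flipping it in $b$ gives the configuration $b'$.

In mean-field theory this spin gains the energy $\sqrt{m^2+\lambda^2}-m=\lambda\zeta$. Here

$$
\zeta=\frac{\lambda}{m+\sqrt{m^2+\lambda^2}},\qquad n^x=\frac{2\zeta}{1+\zeta^2}
$$

are the stereographic coordinate and the transverse component of its Bloch vector. We will use

$$
\lambda=\zeta(2m+\lambda\zeta),\qquad \lambda\zeta\le\frac{\lambda^2}{m+\lambda},\qquad 1\le\frac{\mathrm d\ln(\lambda\zeta)}{\mathrm d\ln\lambda}\le2. \tag{3}
$$

Every other spin gains about $\lambda^2/2m_i\approx\lambda\zeta m/m_i$. This suggests a crossing at

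$$
\varepsilon=\kappa\lambda\zeta,\qquad\kappa:=mD\le N .
$$

For $D>0$ the solution is $\hat\lambda$ of Eq. (1). We write $\hat\zeta$ and $\hat n^x$ for the values there.

To predict the gap, give $b'$ the weight $\hat y_{b'}=\hat\zeta$, and give every other $\sigma\notin\{a,b\}$ the weight $\hat y_\sigma=\hat\lambda/E(\sigma)$. Consider all single-flip walks from $a$ to $b$ whose interior avoids $a$ and $b$. Let $\mathcal W$ be the sum over these walks of the product of their interior weights, and set

$$
\hat\Delta=\frac{2\hat\lambda\,\mathcal W}{\sqrt{1+\hat\zeta^2}},\qquad \hat g=\frac{\kappa\,\hat n^x}{2\hat\Delta^2}. \tag{4}
$$

### B. A Priori Bounds on the Gap

The first lemma confines a very small gap to the end of the anneal. Part (i) is a canonical-path argument [12].

**Lemma 1.** (i) For $\lambda>0$, let $\psi_0>0$ and $\psi_1$ be the two lowest real normalized eigenvectors of $K$. For configurations $\sigma,\sigma'$ at distance $k\geq1$,

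$$
G\ge\frac\lambda k\Big(\frac{\lambda}{2\|H_Z\|+N\lambda}\Big)^{k-1}\big[\psi_0(\sigma)\psi_1(\sigma')-\psi_0(\sigma')\psi_1(\sigma)\big]^2. \tag{5}
$$

In particular, if $\max|J_{jk}|\lesssim1$, then $\Delta(s)^{1/N}\gtrsim\min(\lambda,1)$.

(ii) A hard instance with $\max|J_{jk}|\lesssim1$ has $\lambda_{\min}\lesssim x$ and

$$
\varepsilon\lesssim\delta+\frac{\lambda_{\min}^2}{t+\lambda_{\min}}\lesssim\frac{x^2}{t+x}\qquad\text{for } t=t_2-t_1. \tag{6}
$$

If the first and second excited configurations are not adjacent, Eq. (6) also holds for $t=t_3-t_1$.

*Proof.* (i) By the eigenvalue equation, the values of $\psi_0$ at adjacent configurations have ratio at least $\lambda/(2\|H_Z\|+N\lambda)$. With $f=\psi_1/\psi_0$, the gap is a sum over the edges of the hypercube,

$$
G=\lambda\sum_{\{\tau,\tau'\}}\psi_0(\tau)\psi_0(\tau')[f(\tau)-f(\tau')]^2 .
$$

Keep only a shortest path from $\sigma$ to $\sigma'$. On each of its edges, $\psi_0(\tau)\psi_0(\tau')$ is at least $\psi_0(\sigma)^2\psi_0(\sigma')^2$ times the $(k-1)$th power of that ratio. The Cauchy-Schwarz inequality gives Eq. (5). The squared brackets sum to one over all pairs, so one of them is at least $4^{-N}$.

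(ii) Part (i) gives $\lambda_{\min}\lesssim x$. The ground energy of $K$ is at most zero. By interlacing, $G$ is therefore at least the lowest eigenvalue of $K$ with $a$ deleted.

Let $L$ consist of $b$ or, in the second case, of the first two excited configurations. The set $L$ contains no edge. For a unit vector that vanishes at $a$ and has norm $q$ outside $L$, the quadratic form of $K-\varepsilon$ is thus at least $(t-N\lambda)q^2-2N\lambda q$. It is also at least $-N\lambda$. Use the first bound for $t\ge2N\lambda$ and the second otherwise. This gives $G\ge\varepsilon-3N^2\lambda^2/(t+N\lambda)$. ∎

### C. Statistics of the Lowest Classical Levels

The next bound is a version of the isolation lemma [13]. It depends only polynomially on $N$, although there are $2^N$ configurations.

**Lemma 2.** For $k\le3$, the joint density of $(t_1,\dots,t_k)$ is at most $C(N/v)^k$.

*Proof.* Any $k+1$ distinct configurations are told apart by some set $I$ of $k$ spins. Fix $I$ and an ordered list of $k+1$ distinct patterns on it. There are at most $8^4N^k$ choices. If the lowest $k+1$ configurations carry these patterns, each of them minimizes the energy among configurations with its own pattern.

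Condition on all couplings except those within $I\cup\{0\}$. The minimum for pattern $\tau$ is then a constant minus $\sum_{j<l}J_{jl}\tau_j\tau_l$, with $j,l\in I\cup\{0\}$.

The $k+1$ vectors $(\tau_j\tau_l)$ are affinely independent. Indeed, no three vertices of a cube are collinear, so a product of two affine functions can vanish on any three vertices without vanishing on a fourth. The $k$ energy differences are hence jointly Gaussian, with covariance $v^2$ times a positive definite integer matrix. Their density is at most $v^{-k}$. Summing over the choices proves the claim. ∎

## III. Results

### A. A Single Instance: The Isolated Crossing

We call an instance *isolated* if $\max|J_{jk}|\lesssim1$, $d\ge7$, all configurations other than $a,b,b'$ have energy $\gtrsim\eta$, and

$$
\frac{\eta x^2}{m+x}\lesssim\varepsilon\lesssim x. \tag{7}
$$

No lower bound on $m$ is imposed. Put $\Lambda=x^{9/10}$ and $\theta=x^{1/2}$. The *window* is the range $|\lambda/\hat\lambda-1|\le\theta$.

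**Proposition.** Consider an isolated instance.

(a) If it is hard, then $D>0$ and $\hat\lambda\lesssim x$.

(b) If $D>0$ and $\hat\lambda\lesssim x$, then $\kappa\gtrsim\eta$ and $\hat\lambda\gtrsim\eta x$. The minimum of $\Delta(s)$ over $\lambda\le\Lambda$ equals $\hat\Delta[1+\tilde O(\theta)]$ and is attained only in the window.

(c) If it is hard, then $\lambda_{\min}$ and $\lambda_*$ lie in the window, and $g(s_*)=\hat g[1+\tilde O(\theta/\eta)]$.

*Proof. Step 1: walk expansion.* Let $0<\lambda\le\Lambda$. Call an energy $z$ *admissible* if $|z|\lesssim\Lambda$ and $\varepsilon-z\ge\frac12\min(\varepsilon,\lambda\zeta)$. For $\sigma\notin\{a,b\}$, put $y_\sigma=\lambda/(E(\sigma)-z)$.

Equation (7) gives $\varepsilon+2m\gtrsim\eta x$. Together with Eq. (3), this yields $y_{b'}\lesssim\Lambda/(\eta x)$. All other weights are $\lesssim\Lambda/\eta$. A walk cannot visit $b'$ twice in a row, so two consecutive steps have total weight $\lesssim x^{0.7}$, and all walk sums converge. In particular, $K-z$ is positive definite once $a$ and $b$ are deleted. By interlacing, the third eigenvalue of $K$ exceeds every admissible $z$, including $\varepsilon/2$.

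For $\alpha\in\{a,b\}$, let $\phi_\alpha(\sigma)$ be the sum over walks from $\alpha$ to $\sigma$ that avoid $a$ and $b$ after the start. Each step is weighted by $y$ at its endpoint, and $\phi_\alpha(\alpha)=1$. Then

$$
(K-z)\phi_a=f_a|a\rangle-T|b\rangle,\qquad (K-z)\phi_b=f_b|b\rangle-T|a\rangle,
$$

where $T/\lambda$ is the sum $\mathcal W$ evaluated with the weights $y$. The admissible eigenvalues of $K$ are the zeros of $f_af_b-T^2$.

Put $A=\sum_i1/m_i(a)$ and $B=\sum_{i\ne i_*}1/m_i(b)$. Then $A,B\lesssim1/\eta$ and $\kappa=1+mB-mA$. A walk that ends next to its starting point has odd length. Separating its first step gives

$$
\begin{aligned}
f_a&=-z-\tfrac12\lambda^2A\,[1+\tilde O(x^{0.7})],\\
f_b&=\varepsilon-z-\Big(\frac{\lambda^2}{2m+\varepsilon-z}+\tfrac12\lambda^2B\Big)[1+\tilde O(x^{0.7})].
\end{aligned}
$$

*Step 2: position.* Let $\mu_a$ be the lowest eigenvalue of $K$ with $b$ deleted, and $\mu_b$ that with $a$ deleted. The function $f_\alpha$ is the corresponding Schur complement. Its derivative in $z$ is at most $-1$, and its only possible admissible zero is $\mu_\alpha$.

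By Eq. (3), $\frac12\lambda^2=\lambda\zeta[m+O(\lambda)]$. Evaluating $f_a$ at $z=-\lambda\zeta mA$ and $f_b$ at $z=\varepsilon-\lambda\zeta(1+mB)$ therefore gives values $\lambda\zeta\,\tilde O(x^{0.65})$. Hence

$$
\mu_a=-\lambda\zeta[mA+\tilde O(x^{0.65})],\qquad \mu_b=\varepsilon-\lambda\zeta[1+mB+\tilde O(x^{0.65})]. \tag{8}
$$

Both lie between the two lowest eigenvalues of $K$, so

$$
G\ge|\mu_b-\mu_a|,\qquad \mu_b-\mu_a=\varepsilon-\lambda\zeta[\kappa+\tilde O(x^{0.65})]. \tag{9}
$$

For any $\lambda\lesssim x$, Eqs. (3) and (7) give $\lambda\zeta\lesssim\varepsilon/\eta$. For a hard instance, apply Eq. (9) at $\lambda_{\min}\lesssim x$, where $G\le2\delta\ll\varepsilon$. It follows that $\kappa\gtrsim\eta$ and then $\hat\lambda\le2\lambda_{\min}$. This proves (a).

Now assume the hypotheses of (b). The same bound gives $\kappa=\varepsilon/(\hat\lambda\hat\zeta)\gtrsim\eta$, and $\kappa>0$ implies $mA\le N$. Also, $\hat\lambda\hat\zeta\ge\varepsilon/N$ and Eq. (7) give $\hat\lambda\gtrsim\eta x$. Equation (9) becomes

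$$
\mu_b-\mu_a=\varepsilon-\kappa\lambda\zeta[1+\tilde O(x^{0.6})].
$$

By Eq. (3), this difference changes sign inside the window. Outside the window,

$$
G\ge\theta\varepsilon/2\gtrsim x^{2.55}\qquad(\lambda\le\Lambda). \tag{10}
$$

*Step 3: size.* By Eq. (8), there is an interval $I$ of admissible energies whose middle half contains $\mu_a$ and $\mu_b$ throughout the window. Its length can be taken between $\theta\hat\lambda\hat\zeta$ and $\tilde O(\theta)\hat\lambda\hat\zeta$. For $\lambda$ in the window and $z\in I$, every weight satisfies $y_\sigma=\hat y_\sigma[1+\tilde O(\theta)]$.

Let $\mathcal W(t)$ be the walk sum with all weights $\hat y$ multiplied by $t$. Since $d\ge7$, the first five steps from $a$ miss $b'$. Thus $\mathcal W(2)\lesssim(x/\eta)^5=x^{4.75}$. A single shortest path gives $\mathcal W(1)\ge x^{2N}$. As $\ln\mathcal W(t)$ is increasing and convex in $\ln t$, its slope near $t=1$ is $\lesssim1$. Consequently $T=\hat\lambda\mathcal W[1+\tilde O(\theta)]$.

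The function $f_af_b-T^2$ is positive at both ends of $I$ and negative at $\mu_a$ and $\mu_b$. So the two lowest eigenvalues $e_0,e_1$ of $K$ lie in $I$. The symmetry of $K$ gives

$$
f_\alpha(z)=(\mu_\alpha-z)\,\langle\phi_\alpha|_{z},\phi_\alpha|_{\mu_\alpha}\rangle .
$$

Up to $\tilde O(\theta)$, this inner product equals $1$ for $\alpha=a$ and $1+\hat\zeta^2$ for $\alpha=b$. Therefore $(\mu_a-e_k)(\mu_b-e_k)=\frac14\hat\Delta^2[1+\tilde O(\theta)]$ for $k=0,1$, and

$$
G=[1+\tilde O(\theta)]\sqrt{(\mu_b-\mu_a)^2+\hat\Delta^2}. \tag{11}
$$

Since $\hat\Delta\lesssim x^{5.75}$, Eqs. (10) and (11) prove (b).

*Step 4: adiabatic ratio.* The numerator for the first excited state is $(1+\lambda)|\langle\psi_1|X|\psi_0\rangle|$. In the window, write

$$
\psi_k=p_k\,\phi_a+q_k\,\phi_b/\sqrt{1+\hat\zeta^2}\qquad\text{at }z=e_k .
$$

Overlaps and matrix elements of $X$ between $\phi_a$ and $\phi_b$ are sums over walks from $a$ to $b$ with one marked vertex or edge. They are $\lesssim x^{4.75}\ll\theta\hat\zeta$. The matrix with rows $(p_k,q_k)$ is therefore orthogonal up to $\tilde O(\theta)$.

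The diagonal matrix elements are dominated by closed walks of length two. With Eq. (3), they are

$$
\langle\phi_a|X|\phi_a\rangle=2\hat\zeta[mA+\tilde O(\theta)],\qquad \langle\phi_b|X|\phi_b\rangle=2\hat\zeta[1+mB+\tilde O(\theta)].
$$

Using $mA\hat\zeta^2\lesssim x/\eta$, we obtain $\langle\psi_1|X|\psi_0\rangle=\hat n^x[q_0q_1\kappa+\tilde O(\theta)]$.

We always have $|q_0q_1|\le\frac12+\tilde O(\theta)$. Where $\mu_a=\mu_b$, the eigenvalue equation gives $|p_k|=|q_k|[1+\tilde O(\theta)]$, so this bound is attained. By Eq. (11), the peak in the window is $\hat g[1+\tilde O(\theta/\eta)]$. For a hard instance it is $\gtrsim x^{1.1}/\delta^2$.

It remains to exclude a higher peak. Every numerator is $\lesssim1$. For $\lambda\le\Lambda$, the higher levels and the points outside the window therefore contribute $\lesssim x^{-5.1}$. For $\lambda\ge\Lambda$, Lemma 1 gives $\Delta(s)\ge x^{0.91N}\ge\delta x^{-0.72}$, so that $g\lesssim x^{1.44}/\delta^2$. Both values are smaller than the peak, which proves (c). ∎

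### B. Main Result: The Hard Ensemble

**Theorem 1.** Under Eq. (2), the probability that an instance is hard lies between $x^{2.03}$ and $x^{1.99}$. With probability at least $1-x^{1/40}$ in the hard ensemble, $D>0$, $d>0.97N-1$, and each of the ratios

$$
\lambda_*/\hat\lambda,\qquad\lambda_{\min}/\hat\lambda,\qquad\Delta/\hat\Delta,\qquad g(s_*)/\hat g
$$

differs from one by at most $x^{2/5}$.

*Proof.* Call an instance *regular* if it satisfies the following conditions.

1. $\max|J_{jk}|\le\ln(1/x)$.
2. $t_3>\eta$.
3. Either $t_2>\eta$, or $t_2<\eta-\eta^2$ and the second excited configuration is adjacent to $b$.
4. $\varepsilon>\eta x^2/(t_2-t_1+x)$.
5. $d>0.97N-1$.

A regular hard instance is isolated, by Eq. (6) and because $2m\ge t_2-t_1$. The Proposition then gives all the stated estimates. We claim that

$$
\mathbb P(\text{hard and not regular})\lesssim\eta x^2=x^{2.05}. \tag{12}
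$$

Condition 1 fails with probability below $x^{10}$, so assume it holds. Then all $t_k\lesssim1$, and the integral of $x^2/(t+x)$ over the range of $t$ is $\lesssim x^2$. With Lemma 2 and Eq. (6), this already gives $\mathbb P(\text{hard})\lesssim x^2$. The same integral bounds the failures of conditions 2 to 4.

- If $t_3\le\eta$, integrate Eq. (6) over $t=t_2-t_1$. The range of $t_3$ supplies a factor $\eta$.
- If $t_2\le\eta$ and the two excited configurations are not adjacent, integrate over $t=t_3-t_1$. The range of $t_2$ supplies a factor $\eta$.
- If $t_2\in[\eta-\eta^2,\eta]$, then $\varepsilon\lesssim x^2/\eta$, and the range of $t_2$ has length $\eta^2$.
- If condition 4 fails, the factor $\eta$ is explicit.

Suppose finally that only condition 5 fails. At most three configurations have energy below $\eta$, and their mutual distances are at most $d+1\le0.97N$. At $\lambda_{\min}$, both $\psi_0$ and $\psi_1$ have mean classical energy at most $\varepsilon+2N\lambda_{\min}\lesssim x$. Their weight outside these configurations is thus $\lesssim x/\eta$.

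The restrictions of $\psi_0,\psi_1$ to these configurations therefore have Gram determinant at least $1/2$. For one of the pairs, the squared bracket in Eq. (5) is then at least $1/6$. Hence $\lambda_{\min}\lesssim\delta^{1/(d+1)}\le x^{1.03}$, a bound that is trivial if $\lambda_{\min}=0$. Inserting it into Eq. (6) gives a probability $\lesssim x^{2.06}$. This proves Eq. (12).

Appendix A shows that $\mathbb P(\text{hard})\gtrsim x^{2.022}$. The conditional failure probability is therefore $\tilde O(x^{0.028})\le x^{1/40}$. ∎

### C. Tail of the Minigap Distribution

For $b=-a$, let $W$ be the sum, over the $N!$ shortest paths from $a$ to $-a$, of the product of $1/[E(\sigma)-E(a)]$ over the interior configurations.

**Theorem 2.** Fix $N\ge8$ and let $\delta\to0$. Then $\mathbb P(\Delta\le\delta)=c_N\delta^{2/N}[1+o(1)]$, where

$$
c_N=\frac{2^{N-2}}{v\sqrt{2\pi N}}\;\mathbb E\Big[\frac{\max(D,0)}{(2W)^{2/N}}\,\mathbf 1\{a\text{ is a ground state}\}\,\Big|\,E(a)=E(-a)\Big]\in(0,\infty). \tag{13}
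$$

In this expectation $a=(1,\dots,1)$ and $b=-a$ are fixed. In the hard ensemble, $b=-a$ with probability tending to one, and $(2W/\delta)^{2/N}\lambda_*^2$ becomes uniformly distributed on $[0,1]$.

*Proof.* By Eq. (12), we may restrict to regular hard instances, for which $\hat\Delta\le2\delta$. One shortest path gives $\hat\Delta^{1/d}\gtrsim\hat\lambda$. If $d<N$, this forces $\lambda_{\min}\lesssim x^{N/(N-1)}$. By Eq. (6) and Lemma 2, that event has probability $o(x^2)$.

For $d=N$, a shortest path through $b'$ gives $\hat\Delta\ge\hat\lambda\hat\zeta\,(\hat\lambda/2\|H_Z\|)^{N-2}$. Since $\hat\lambda\hat\zeta\ge\varepsilon/N$ and $\hat\lambda^2\ge2m\hat\lambda\hat\zeta$, it follows that

$$
\varepsilon\le C_N\,x^2\big(\|H_Z\|^2/m\big)^{1-2/N}. \tag{14}
$$

Fix $a$ and $i_*$, and use linear coordinates $(\varepsilon,w)$ for the couplings, with $m$ among the $w$. The function $m^{-1+2/N}$ is integrable at zero. Hence Eq. (14) and the Gaussian tails dominate $x^{-2}$ times the $\varepsilon$-integral by an integrable function of $w$.

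Apart from a null set, only those $w$ contribute for which, at $\varepsilon=0$, the ground states are exactly $\pm a$ and $D>0$. For such $w$, we have $\hat\lambda^2\sim2\varepsilon/D$ and $\hat\Delta\sim2W\hat\lambda^N$. By the Proposition, the hard values of $\varepsilon$ fill the interval $[0,\frac12D(\delta/2W)^{2/N}]$, up to a set of length $o(x^2)$.

The density of $E(-a)-E(a)$ at zero is $(8\pi Nv^2)^{-1/2}$. Dominated convergence and summation over $a$ and $i_*$ give Eq. (13) and the uniform law. The constant is positive, since the integrand is positive near a generic ferromagnet with suitably chosen weak fields. ∎

In particular, $\mathbb E\,\Delta^{-q}$ is finite exactly when $q<2/N$.

### D. Locating the Bottleneck Solves the Problem

Given $a$ and $b$, Eq. (1) costs $O(N^2)$ operations. The next theorem goes in the opposite direction. We count real arithmetic operations and Gaussian samples at unit cost.

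**Theorem 3.** Assume Eq. (2), and let $1<r\le N$. Suppose that a classical or quantum algorithm, which halts on every input, returns $\lambda_*$ within a factor $r$ with probability at least $1-p$ on the hard ensemble. Then $a$ and $b$ can be found with probability at least

$$
1-r^4p-1/N
$$

on the hard ensemble, using $\mathrm{poly}(1/x)$ calls to that algorithm and $\mathrm{poly}(1/x)$ further operations.

The proof is in Appendix B. Its idea is that the bottleneck varies rapidly along just one direction in coupling space, the gradient of $\varepsilon$. This direction encodes both configurations and can be extracted by Fourier sampling.

For $x=N^{-C}$ with any fixed $C\ge C_0$, Theorems 1 and 3 make the two tasks equivalent up to polynomial overhead. Hard instances then make up an inverse-polynomial fraction of all instances. A polynomial-time locator with $r^4p\le1/2$ would thus find exact ground states of ordinary SK instances in polynomial time with inverse-polynomial probability.

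## IV. Discussion & Conclusion

In the range of Eq. (2), the bottleneck of a hard SK instance has an explicit description. Theorem 1 gives its position, gap and adiabatic ratio for almost every hard instance, at all system sizes. Theorem 3 shows that every reliable locator already contains the classical information used in Eq. (1). This includes locators built from semi-classical dynamics.

The results also suggest why frustrated spins are so prominent in Ref. [1]. When one local field $m$ of the competing minimum tends to zero, both $D$ and $W$ grow like $1/m$. The weight in Eq. (13) then grows like $m^{-1+2/N}$, so selecting for a small gap favors a nearly free spin. The limit $b=-a$ reflects the pinning of $\sigma_0$: reversing that one spin relative to the others requires flipping all $N$ of them.

We have not optimized $C_0$, and it is large. The theorems therefore do not cover the particular cut-off $\delta=10^{-2}$ used in Ref. [1], nor typical unconditioned instances at large $N$. They do not contradict the averaged alignment observed there, or the gains from the schedules of Ref. [2]. Extending the equivalence to typical instances would require control of crossings outside the perturbative regime, and remains open.

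## Appendix A: Abundance of Hard Instances

We prove that $\mathbb P(\text{hard})\gtrsim\varepsilon_1$, where $\varepsilon_1:=x^{2.022}$.

*A distant competitor.* Let $\mathcal E$ be the event that some configuration at distance at least $0.99N$ from $a$ has excitation energy in $[\varepsilon_1,2\varepsilon_1]$. With $n=N+1$, we first show that

$$
\mathbb P(\mathcal E)\ge c\,\varepsilon_1n^{-3/2} \tag{A1}
$$

for an absolute $c>0$. We may take $v=1$, since rescaling only replaces $\varepsilon_1$ by the larger, but still small, number $\varepsilon_1/v$.

By gauge symmetry it suffices to work in the cone $\mathcal C$ on which $a=(1,\dots,1)$. This cone has probability $2^{-N}$ and is invariant under permutations of all $n$ spins. The event $\sum J_{jk}>n^{3/2}$ has probability at most $e^{-n}\le2^{-N}/2$. Outside it, the couplings of some spin sum to at most $2\sqrt n$. Hence

$$
\mathcal C'=\Big\{J\in\mathcal C:\ \sum_{j<k} J_{jk}\le n^{3/2},\ \ 0\le\sum_kJ_{0k}\le2\sqrt n\Big\}
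$$

has probability at least $2^{-N}/2n$.

For $J\in\mathcal C'$ and $t\in[-1,2\sqrt n]$, add $300n^{-3/2}$ to each $J_{jk}$ with $j,k\ge1$, and subtract $t/N$ from each $J_{0k}$. The squared norm of this shift and its inner product with $J$ are bounded above by absolute constants. The Gaussian density therefore drops by at most a constant factor.

The cost of flipping a set of $d$ spins changes by

$$
2d\,\big[300n^{-3/2}(N-d)-t/N\big].
$$

The shifted instance lies in $\mathcal C$ for $t\le0$. By considering $d=N$, we see that it reaches the boundary at some $t_0\le2\sqrt n$. For a set whose cost vanishes there, the bracket is nonpositive, so $N-d\le2n^2/(300N)\le0.01N$.

For $t<t_0$ this set costs $2d(t_0-t)/N$. The shifted instance thus lies in $\mathcal E\cap\mathcal C$ for an interval of $t$ of length at least $\varepsilon_1/2$. Averaging over $t$ and summing over the $2^N$ gauges proves Eq. (A1).

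By Lemma 2, for a large absolute constant $C_1$ we may also require $t_2\ge N^{-C_1}$ and $\max|J_{jk}|\le\ln(1/x)$, while keeping half of the bound (A1). The distant configuration is then $b$.

*A positive value of $D$.* In the gauge $a=(1,\dots,1)$, let $j,k,l$ be the first three spins flipped in $b$. Shift $(J_{jk},J_{jl},J_{kl})$ by $(\alpha,\alpha,-\alpha)/2$ and $(J_{0j},J_{0k})$ by $(\beta,-\beta)$. These shifts leave $\varepsilon$ unchanged, and

$$
\partial_\alpha\partial_\beta D=-\frac{2}{m_j(b)^3}-\frac2{m_j(a)^3}.
$$

Let $(\alpha,\beta)$ range over the square $[0,N^{-C_1-2}/\ln(1/x)]^2$. Throughout it, $a$ and $b$ remain the two lowest configurations, $t_2\gtrsim1$, and the Gaussian density changes by a bounded factor. Integrating the mixed derivative shows that $|D|\gtrsim1$ at one of the four corners.

If $D$ is negative there, reflect the couplings in the hyperplane $E(a)=E(b)$. This preserves the measure, moves all energies by $\tilde O(\varepsilon_1)$, and exchanges the roles of $a$ and $b$, which reverses the sign of $D$. Each resulting instance has at most eight preimages. With probability $\gtrsim\varepsilon_1$, we therefore have

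$$
d\ge0.99N,\qquad t_2\gtrsim1,\qquad D\gtrsim1,\qquad\varepsilon\in[\varepsilon_1,2\varepsilon_1],\qquad\max|J_{jk}|\lesssim1 .
$$

*Hardness.* These instances are isolated, with $\hat\lambda\lesssim x^{1.011}$ and all weights $\hat y_\sigma\lesssim x^{1.011}$. Part (b) of the Proposition gives $\Delta\le2\hat\Delta\le x^{1.0105d}\le x^N=\delta$. ∎

## Appendix B: Proof of Theorem 3

Put $\gamma=1/(20Nr^4)$. Since $\gamma\gtrsim1$, errors that are positive powers of $x$ are negligible against it.

Give an instance the *label* $0$ if $t_2\ge\eta-\eta^2/2$. Give it the label $i\ge1$ if $t_2<\eta-\eta^2/2$ and its first two excited configurations differ only in spin $i$. Let $\mathcal H_i$ be the set of hard instances with label $i$, and $\mathcal R_i\subset\mathcal H_i$ the regular ones. The $\mathcal H_i$ are disjoint, and every regular instance has a label.

The solver runs the procedure below for every $i\in\{0,\dots,N\}$. It returns the two lowest-energy configurations found.

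*Step 1: resampling.* For $i=0$, call all couplings *free*. For $i\ge1$, call free those that do not involve spin $i$. Freezing the rest keeps the field of a nearly free spin fixed.

Add independent Gaussian noise of variance $x$ to the free couplings, and call the result $Y$. Conditional on $Y$, the instance has the law of $c+\xi$. On the free couplings, $c=v^2Y/(v^2+x)$, and $\xi$ has independent centered Gaussian entries of variance $\rho^2=xv^2/(v^2+x)$. On the frozen couplings, $c=Y$ and $\xi=0$. The solver can sample from this law. The *box* $\max|\xi_{jk}|\le\rho\ln(1/x)$ has probability at least $1-x^{10}$.

Suppose that the box meets $\mathcal R_i$. Across the box, energies vary by $\tilde O(x^{1/2})\ll\eta^2$. All instances of $\mathcal R_i$ in the box then share the same $a$ and $b$:

- For $i\ge1$, the three lowest configurations form a fixed set. Among them, $a$ is the one adjacent to neither of the others, and the order of $b,b'$ is frozen.
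- For $i=0$, the two lowest form a fixed set. The quantity $D\gtrsim\eta$ varies by only $\tilde O(x^{0.4})$, so exchanging the two would contradict part (a) of the Proposition.

For this pair, regard $\varepsilon=E(b)-E(a)$ as a function of $\xi$:

$$
\varepsilon=\text{const}+2u\cdot\xi,\qquad u_{jk}=\tfrac12(a_ja_k-b_jb_k)\in\{0,\pm1\}.
$$

The free entries of $u$ determine $a$ and $b$, except possibly at spin $i$, where all values can be tried. Indeed, $u_{0k}$ identifies the flipped spins and their signs, and $u_{jk}=a_ja_k$ when $k$ is flipped and $j$ is not. It therefore suffices to find $u$.

Call $Y$ *usable* if the box meets $\mathcal R_i$ and the conditional mean of $\varepsilon$ is within $1+\sqrt{2\ln(2/\gamma)}$ standard deviations of zero. Given $J\in\mathcal R_i$, the entries of $c-J$ have mean $\tilde O(x)$ and variance at most $\rho^2$. Hence $Y$ is usable with probability at least $1-2\gamma$.

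*Step 2: the hard instances in the box.* Fix a usable $Y$. Let $\varepsilon_+$ be the supremum of $\varepsilon$ over the instances of $\mathcal R_i$ in the box. Then $x^{2.05}\lesssim\varepsilon_+\lesssim x$. On $[0,\varepsilon_+]$, the Gaussian density $\nu$ of $\varepsilon$ equals $\nu_0[1+\tilde O(x^{1/2})]$, with $\nu_0\gtrsim1/\rho$.

Choose $J^0\in\mathcal R_i$ in the box with $\varepsilon\ge(1-\gamma)\varepsilon_+$. Every instance in the box with $0<\varepsilon\le\varepsilon_+$ has the same $a$, $b$ and label as $J^0$. Its values of $m$ and $\kappa$ agree with those of $J^0$ up to relative errors $\tilde O(x^{0.35})$. To this accuracy, Eq. (1) makes $\hat\lambda$ a function of $\varepsilon$ alone, with logarithmic derivative in $[\frac12,1]$.

We claim that all instances in the box with $\gamma\varepsilon_+\le\varepsilon\le(1-2\gamma)\varepsilon_+$ are hard. They are isolated, and their $\hat\lambda$ is that of $J^0$ times a factor $t\le1-\gamma/3$. No walk weight increases. Up to negligible errors, the first five weights of each walk shrink by the factor $t$, and $\hat\lambda/\sqrt{1+\hat\zeta^2}$ does not increase. Thus $\hat\Delta$ shrinks by at least a factor $t^4$, and part (b) of the Proposition proves the claim. Consequently,

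$$
\mathbb P(\mathcal H_i\mid Y)\ge(1-4\gamma)\,\nu_0\varepsilon_+. \tag{B1}
$$

*Step 3: the output must depend on $\varepsilon$.* Cover $[x^2,1]$ by $M\lesssim1$ disjoint bins of ratio $1+\gamma$. These contain every correct output on a regular hard instance. Let $F_k(\varepsilon)$ be the probability, given $Y$ and $\varepsilon$, that the locator's output falls in bin $k$.

A correct output in bin $k$ confines $\lambda_*$ to an interval of ratio $r^2(1+\gamma)$. For instances of $\mathcal R_i$ in the box, it therefore confines $\varepsilon$ to an interval of ratio $r^4(1+3\gamma)$. The part of that interval below $\varepsilon_+$ lies in an interval $I_k\subset[0,\varepsilon_+]$ of length $(1-r^{-4}+3\gamma)\varepsilon_+$.

Call a usable $Y$ *informative* if, for some $k$, the average of $F_k$ over $I_k$ exceeds its average over $[0,\varepsilon_+]$ by more than $\gamma/M$. For any other usable $Y$, summing over $k$ and using $\sum_kF_k\le1$ and Eq. (B1) gives

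$$
\mathbb P(\mathcal R_i\text{ and correct output}\mid Y)\le(1-r^{-4}+10\gamma)\,\mathbb P(\mathcal H_i\mid Y).
$$

Let $\pi$ be the probability, in the hard ensemble, that the instance is regular and the $Y$ belonging to its label is informative. Averaging over $Y$ and summing over labels, we find

$$
1-p\le x^{1/40}+2\gamma+\pi+(1-r^{-4}+10\gamma)(1-\pi).
$$

Hence $1-\pi\le r^4(p+13\gamma)$. It remains to recover $u$ from an informative $Y$, with failure probability at most $\gamma$.

*Step 4: a large Fourier coefficient.* For the bin $k$ in question, put

$$
\Phi=\nu F_k,\qquad \chi=\frac{\mathbf 1_{I_k}}{|I_k|}-\frac{\mathbf 1_{[0,\varepsilon_+]}}{\varepsilon_+}.
$$

Then $\int\Phi\chi\gtrsim1/\rho$. Denoting Fourier transforms by a tilde, we have

$$
|\tilde\Phi|\le1,\qquad\|\tilde\Phi\|_2\lesssim\rho^{-1/2},\qquad|\tilde\chi(\omega)|\lesssim\min\Big(|\omega|\varepsilon_+,\frac1{|\omega|\varepsilon_+}\Big).
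$$

In Plancherel's formula, the frequencies $|\omega|\le N/\rho$ contribute $\lesssim\varepsilon_+/\rho^2\lesssim1$. By the Cauchy-Schwarz inequality, those with $|\omega|\ge x^{-5}$ contribute $\lesssim x^{0.2}$. Both are negligible against $1/\rho$. Some $\omega\in[N/\rho,x^{-5}]$ therefore has $|\tilde\Phi(\omega)|\ge2x^5$.

Let $f(\xi)$ be the probability that the output on $c+\xi$ lies in bin $k$. Then $|\tilde\Phi(\omega)|=|\mathbb E\,f(\xi)e^{-2\mathrm i\omega u\cdot\xi}|$, which is 1-Lipschitz in $\omega$. It is thus at least $x^5$ at some point of a grid of spacing $x^5$. The solver tries all bins and all grid points.

*Step 5: decoding.* We use the prefix search of Goldreich and Levin and of Kushilevitz and Mansour [14], with Gaussian queries. For $u'\in\{0,\pm1\}^j$, split $\xi=(\xi',\xi'')$ after $j$ entries and define

$$
V(u')=\mathbb E_{\xi''}\big|\mathbb E_{\xi'}f(\xi',\xi'')\,e^{-2\mathrm i\omega u'\cdot\xi'}\big|^2 .
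$$

By Jensen's inequality, every prefix of $u$ has $V\ge x^{10}$. The Gram matrix of the functions $e^{2\mathrm i\omega u'\cdot\xi'}$ has row sums at most $(1+2e^{-2N^2})^{N^2}\le2$, because $\omega\rho\ge N$. Bessel's inequality then gives $\sum_{u'}V(u')\le2$ for each $j$.

Each $V(u')$ is the mean of a bounded random variable, obtained from two runs of the locator with a common $\xi''$ and independent $\xi'$. It can be estimated within $x^{10}/4$ using $\mathrm{poly}(1/x)$ calls, with exponentially small failure probability.

Extend the prefixes one entry at a time, keeping those whose estimate is at least $3x^{10}/4$. At most $4x^{-10}$ survive at each length, and the prefixes of $u$ are among them. The total failure probability is at most $r^4(p+13\gamma)+\gamma\le r^4p+1/N$. ∎
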